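\documentclass[12pt]{amsbook}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{section}{chapter}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\Huge\textsf{Lattice Poisson Brackets}}\\[2ex]
{\Large\textsf{and}}\\[2ex]
{\Huge\textsf{the Ideal Fluid}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
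\end{center}
\bigskip

\begin{quote}
\textsc{Abstract.} Let $H_T$ be the algebra of shifts of $\Z^d$, $d\ge2$. A
finite difference approximation of the Poisson bracket of an ideal fluid
satisfies the Jacobi identity precisely when it defines a vertex Poisson
algebra over $H_T$. We prove that no approximation which is consistent at the
state of rest does so. This covers the incompressible and compressible Euler
equations, shallow water, magnetohydrodynamics and the Vlasov equation. The
lattice bracket may be nonlinear in the fields, and its stencil may be
infinite, with finite second moments. For a single field we also exclude
arbitrary sequences of analytic finite stencil schemes near arbitrary states.
On an arbitrary mesh we show that a local analytic Poisson bracket which
respects irrotational flow cannot carry vorticity further than twice its range
into fluid at rest.
\end{quote}

\tableofcontents

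\chapter{Introduction}

\section{Fluid Brackets and the Hopf Algebra $H_D$}

We begin with the Hamiltonian structure of fluids in Eulerian variables, and
the problem of keeping it on a grid. For background see Arnold
(\cite{Arn66}), Morrison--Greene (\cite{MG80}) and Marsden--Ratiu--Weinstein
(\cite{MRW84}).

The basic example is an incompressible fluid in the plane, described by its
vorticity $\omega$. The observables $\omega[a]=\int\omega a$, with $a$ a test
function, have the bracket
\begin{equation}\label{eq:euler}
 \{\omega[a],\omega[b]\}=\int\omega\,(a_xb_y-a_yb_x)\,dx\,dy .
\end{equation}
The other models of fluids and plasmas follow the same pattern. The test
fields form a Lie algebra, whose bracket is a bidifferential operator with
constant coefficients, and the physical fields lie in its dual. Such a bracket
is a conformal algebra over the Hopf algebra
$H_D=\C[\partial_1,\dots,\partial_d]$, see \cite{BDK01}.

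A long-standing problem of geometric numerical integration asks whether these
brackets have a \emph{local} discretization that is again a Poisson bracket.
For discussions of the difficulty see \cite{McL03,BR06,Mor17}. Skew-symmetry
is easy to keep, and it gives conservation of energy. The question concerns
the Jacobi identity, which makes the discrete system Hamiltonian and provides
it with symplectic leaves, the analogs of the isovortical surfaces.

Each known construction gives something up. The schemes of Arakawa
(\cite{Ara66}) and Salmon (\cite{Sal04}) are local and conservative, but do
not keep the Jacobi identity. The sine bracket of Zeitlin (\cite{Zei91}) is
Poisson, but couples all points of a periodic grid. Pavlov et al.\
(\cite{PMT11}) use sparse matrices which are not closed under commutators, and
obtain a nonholonomic system. Particle methods, and methods based on Clebsch
variables (\cite{MOT19}), are Hamiltonian on a different phase space. In
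dimension one, on the other hand, a solution exists: the bracket of Faddeev and
Takhtajan (\cite{FT86}) discretizes the Lie algebra of vector fields on the
line. It is nonlinear, although its limit is linear. So a negative answer in
higher dimensions has to take nonlinear brackets into account.

\section{Difference Schemes and the Hopf Algebra $H_T$}

Bergvelt (\cite{Ber05}) developed conformal algebras and vertex Poisson
algebras with $H_D$ replaced by the group algebra $H_T$ of a lattice, in order
to describe the Toda lattice. He obtains Lie algebras from them by tensoring
with an algebra on which the shifts act and dividing by total differences.
Conformal algebras over a group go back to Golenishcheva-Kutuzova and Kac
(\cite{GK98}), and Hamiltonian difference operators to Kupershmidt
(\cite{Kup85}). In this language the problem is whether a fluid bracket is the
long wave limit of a vertex Poisson algebra over
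\[
 H_T=\C[T_1^{\pm1},\dots,T_d^{\pm1}] .
\]

The closest earlier results are classifications for small stencils: one field
on $\Z$ up to order five by De Sole, Kac, Valeri and Wakimoto (\cite{DKVW20}),
one field on $\Z^2$ up to order two by Yang and Casati (\cite{YC25}), and two
fields on $\Z$ with nearest neighbor coupling by Casati and Valeri
(\cite{CV24}). There is also the theorem of Kato, Sakamoto and So
(\cite{KSS08}) that a local invariant lattice product admits no local Leibniz
rule. It blocks the obvious proof of the Jacobi identity for a discretization
of \eqref{eq:euler}, but it does not exclude the identity itself. We know of no
earlier impossibility theorem for nonlinear fluid brackets with stencils of
arbitrary size.

We answer the question in the negative, in three forms.
\begin{itemize}
\item For $d\ge2$, no translation invariant lattice bracket of short range is
 both Poisson and consistent, at the state of rest, with the bracket of the
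 Euler equations (incompressible or compressible), of shallow water, of ideal
 magnetohydrodynamics, or of the Vlasov equation. This is
 Theorem~\ref{thm:main}, the main result.
\item For \eqref{eq:euler} and the Vlasov bracket, no sequence of translation
 invariant analytic Poisson brackets with finite stencils converges near any
 state. No relation between the members of the sequence is assumed. This is
 Theorem~\ref{thm:scalar}.
\item On any finite mesh, with any number of unknowns per cell, a local
 analytic Poisson bracket whose leaf through the rest state is irrotational
 confines vorticity for all time and for every Hamiltonian. This is
 Theorem~\ref{thm:mesh} and Corollary~\ref{cor:mesh}.
\end{itemize}

The main result rests on one difference between the two Hopf algebras. The
characters of $H_D$ form a vector space, while those of $H_T$ form a torus,
which has points of finite order. Bergvelt's construction, applied to the
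periodic sequences, therefore gives \emph{finite dimensional} Lie algebras.
Their representations are too rigid to describe advection.

In Chapter~\ref{ch:lattice} we attach a Lie algebra to a lattice bracket and
prove this rigidity. In Chapter~\ref{ch:fluid} we show that for a consistent
bracket this Lie algebra approximates that of the fluid, and deduce the main
theorem. Chapters~\ref{ch:scalar} and~\ref{ch:mesh} treat a single field and
arbitrary meshes.

\chapter{Lattice Brackets and Plane Waves}\label{ch:lattice}

\section{Introduction}

At a point of a Poisson manifold the kernel of the Poisson tensor is a Lie
algebra, see Weinstein (\cite{Wei83}). We carry out this construction for a
lattice bracket at a constant state, using plane waves as test sequences.
Nothing in this chapter refers to fluids.

\section{$H_T$-Vertex Poisson Algebras}\label{sec:vpa}

Let $F$ be a finite dimensional real vector space. A \emph{field} is a map
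$u\colon\Z^d\to F^*$, and a \emph{test sequence} is a map $a\colon\Z^d\to F$.
Fix a constant field $u_0$ and put
\[
 v=u-u_0,\qquad \langle v,a\rangle=\sum_n\langle v(n),a(n)\rangle .
\]
The shifts $T^\gamma$, $\gamma\in\Z^d$, act on the algebra of smooth functions
of finitely many $u(n)$, defined near $u_0$. A Poisson bracket on this algebra
has \emph{finite stencil} if it commutes with the shifts and the components of
$u(n)$ and $u(m)$ commute for $|n-m|$ large. The products
$f_\gamma g=\{T^\gamma f,g\}$ then satisfy the axioms of an $H_T$-vertex
Poisson algebra of \cite{Ber05}, with $\Z$ replaced by $\Z^d$. The Jacobi
identity is a finite set of local conditions, so it makes no difference whether
it is imposed on $\Z^d$ or on a large periodic grid.

Incompressible and magnetic fluids need a variant. There one is given a linear
difference operator $D$ on test sequences, with constant coefficients and
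finite stencil: a discrete divergence. Only functions invariant under
$u\mapsto u+D^*\phi$ count as observables, and the bracket has to close and
satisfy the Jacobi identity on these only. The linear observables are the
$\langle v,a\rangle$ with $Da=0$. The case without constraint is $D=0$.

\section{Expansion at a Constant State}

Expand the bracket of two linear observables in powers of $v$:
\begin{equation}\label{eq:expand}
 \{\langle v,a\rangle,\langle v,b\rangle\}
 =\sigma(a,b)+\langle v,\beta(a,b)\rangle
 +\tfrac12\langle v,\tau(a,b)v\rangle+\cdots ,
\end{equation}
with $\tau(a,b)$ symmetric. The gradient of the right hand side is
$\beta(a,b)+\tau(a,b)v+\cdots$, and it is killed by $D$. The terms of degree
$0$ and $1$ in the Jacobi identity are
\begin{gather}
 \cyc\sigma(\beta(a,b),c)=0,\label{eq:J0}\\
 \cyc\Bigl(\langle v,\beta(\beta(a,b),c)\rangle
   +\sigma(\tau(a,b)v,c)\Bigr)=0,\label{eq:J1}
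\end{gather}
where the sums run over the cyclic permutations of $a,b,c$.

Only these two identities will be used, and they make sense for infinite
stencils. Call a translation invariant multilinear form on sequences, with
kernel $K(n_1,\dots,n_s)$, \emph{of short range} if
\[
 \sum_{n_2,\dots,n_s}\|K(0,n_2,\dots,n_s)\|\,(1+|n_2|+\dots+|n_s|)^2<\infty .
\]
Such a form converges absolutely if one argument is summable and the others
are bounded. From now on we complexify $F$.

\begin{defn}\label{def:bracket}
A \emph{lattice Poisson bracket of short range} consists of
\begin{enumerate}
\item a closed translation invariant subspace $M\subset\ell^1(\Z^d,F)$, which is
 killed by $D$ and contains every finitely supported $a$ with $Da=0$;
\item short range forms $\sigma(a,b)$, $\langle v,\beta(a,b)\rangle$ and
 $\langle v',\tau(a,b)v\rangle$, skew-symmetric in $a,b$.
\end{enumerate}
For $a,b,c\in M$ and finitely supported $v$ we require that $\beta(a,b)$ and
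$\tau(a,b)v$ lie in $M$, and that \eqref{eq:J0} and \eqref{eq:J1} hold.
\end{defn}

Every bracket of Section~\ref{sec:vpa} gives such data, with $M$ the closure of
the finitely supported solutions of $Da=0$. The definition also admits the
exponentially decaying kernels produced by inverse mass matrices, and
sufficiently fast algebraic decay.

\section{Symbols}

For $k\in\R^d/2\pi\Z^d$ and $a\in F$ let $a_k$ be the plane wave
$n\mapsto e^{ik\cdot n}a$. For a summable sequence $c$ put
$\hat c(k)=\sum_ne^{-ik\cdot n}c(n)$, so that
\begin{equation}\label{eq:sum}
 \sum_\gamma e^{ik\cdot\gamma}c(n-\gamma)=e^{ik\cdot n}\hat c(k).
\end{equation}
Translation invariance allows us to define symbols by
\[
 \sigma(a_k,c)=\sigma(k)\bigl(a,\hat c(-k)\bigr),\qquad
 \beta(a_k,b_q)=\bigl(\beta(k,q)(a,b)\bigr)_{k+q}.
\]
They are of class $C^2$, and
\begin{equation}\label{eq:skew}
 \sigma(k)(a,b)=-\sigma(-k)(b,a).
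\end{equation}
The admissible amplitudes at $k$ form the space
$A_k=\{\hat c(k):c\in M\}\subset F$.

\begin{lem}\label{lem:symbols}
We have $\beta(k,q)(A_k,A_q)\subset A_{k+q}$. If $k+q+r=0$ and $a\in A_k$,
$b\in A_q$, $c\in A_r$, then
\begin{equation}\label{eq:cocycle}
 \cyc\sigma(k+q)\bigl(\beta(k,q)(a,b),c\bigr)=0,
\end{equation}
where the pairs $(k,a),(q,b),(r,c)$ are permuted cyclically.
\end{lem}

\begin{proof}
By \eqref{eq:sum}, $a_k$ is a sum of translates of an element of $M$, with
coefficients of modulus one. If $b'\in M$, then $\beta(a_k,b')$ is therefore an
$\ell^1$-convergent sum of elements of $M$, and lies in $M$. Its Fourier
transform at $k+q$ is $\beta(k,q)(a,\hat b'(q))$. This proves the first claim.
In the same way \eqref{eq:J0} holds for the triple $a_k,b_q,c'$ with $c'\in M$.
Choosing $c'$ with $\hat c'(r)=c$ gives \eqref{eq:cocycle}.
\end{proof}

\section{The Lie Algebra of a Lattice Bracket}

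Define the \emph{radical} at $k$ by
\[
 \g_k=\{a\in A_k:\ \sigma(k)(a,A_{-k})=0\}.
\]

\begin{lem}\label{lem:lie}
The direct sum $\g=\bigoplus_k\g_k$, with the bracket $\beta$, is a Lie algebra
graded by the group $\R^d/2\pi\Z^d$.
\end{lem}

\begin{proof}
Let $a\in\g_k$ and $b\in\g_q$. By \eqref{eq:skew} two of the three terms of
\eqref{eq:cocycle} vanish, for every $c\in A_{-k-q}$. So does the third, and
hence $\beta(k,q)(a,b)\in\g_{k+q}$.

Now let also $c\in\g_r$, with $r$ arbitrary. Summing \eqref{eq:J1} over
translates, we see that it holds for $a_k,b_q,c_r$ and finitely supported $v$.
The sequence $\tau(a_k,b_q)v$ is an $\ell^1$-convergent sum of elements of $M$,
and $\sigma(M,c_r)=0$. So the terms containing $\tau$ vanish. What remains is
the Jacobi identity for $\beta$.
\end{proof}

For a linear bracket with finite stencil and $D=0$, the finitely supported test
sequences form an $H_T$-conformal algebra. Then $\g$ is the Lie algebra of its
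affinization as in \cite{Ber05}, with the span of the sequences
$e^{ik\cdot n}$, a subalgebra of the Hopf dual of $H_T$, as coefficients.

\section{Periodic Sequences and a Finiteness Lemma}

We use two standard facts. Every finite dimensional irreducible module over a
finite dimensional complex Lie algebra $\h$ has the form $U\otimes\chi$, where
$U$ is an irreducible module over the semisimple quotient
$\h/\operatorname{rad}\h$ and $\chi$ is one dimensional
(\cite[Prop.~9.17]{FH91}). And by Weyl's dimension formula a semisimple Lie
algebra has only finitely many irreducible modules below a given dimension.

\begin{lem}\label{lem:finite}
Let $p_1,p_2\in\R^d/2\pi\Z^d$ have finite order, and let
\[
 x\in[\g_{p_1},\g_{p_2}],\qquad y\in[\g_{-p_1},\g_{-p_2}].
\]
Then $\ad x\,\ad y$ preserves each $\g_k$, and its trace on $\g_k$ takes only
finitely many values as $k$ varies.
\end{lem}

\begin{proof}
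The degrees of $x$ and $y$ add up to zero, so $\g_k$ is preserved. Let
$\Lambda$ be the finite group generated by $p_1,p_2$. Then
$\h=\bigoplus_{p\in\Lambda}\g_p$ is a finite dimensional Lie algebra, and
$W_k=\bigoplus_{p\in\Lambda}\g_{k+p}$ is an $\h$-module of dimension at most
$|\Lambda|\dim F$. An eigenvalue of $\ad x\,\ad y$ on $\g_k$ is an eigenvalue
of $xy$ on a composition factor $U\otimes\chi$ of $W_k$. Since
$x,y\in[\h,\h]$, we have $\chi(x)=\chi(y)=0$, so it is an eigenvalue of $xy$ on
$U$. The module $U$ belongs to a finite list independent of $k$. So all the
eigenvalues lie in one finite set, and the trace is a sum of at most $\dim F$
of them.
\end{proof}

\chapter{The Ideal Fluid}\label{ch:fluid}

\section{Overview}

In the continuum, let $x$ and $y$ be the two Fourier components of a sinusoidal
shear flow. Then $\ad x\,\ad y$ acts on waves of wave vector $k$ by a
non-constant quadratic function of $k$. We want to play this against
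Lemma~\ref{lem:finite}.

The obstacle is that the radical of a lattice bracket might be smaller than
that of its limit, because truncation errors in $\sigma$ can raise its rank. In
dimension one this really happens, see Example~\ref{ex:FT}. We show that such
errors would produce a $2$-cocycle of the fluid algebra vanishing to second
order at $k=0$, and that for $d\ge2$ there is none. Throughout this chapter
$d\ge2$, except in Example~\ref{ex:FT}.

\section{The Models}\label{sec:models}

We consider the Lie--Poisson brackets
\[
 \Bigl\{\int\langle u,a\rangle,\int\langle u,b\rangle\Bigr\}
 =\int\langle u,[a,b]\rangle
\]
for two families of Lie algebras of test fields on $\R^d$.

\medskip\noindent\textbf{Type V.} Here $d$ is even, the test fields are
functions, and $[a,b]=\Omega(\nabla a,\nabla b)$ for a constant nondegenerate
skew form $\Omega$. The state of rest is any constant. This gives
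\eqref{eq:euler}, and the Vlasov bracket on the phase space $\R^d$. We use a
Euclidean norm compatible with $\Omega$.

\medskip\noindent\textbf{Type F.} A test field $a=(\xi,f,j)$ consists of a
vector field $\xi$, a function $f$ with values in $\R^s$, $s\ge0$, and
optionally a vector density $j$ with $\dv j=0$. The bracket is
\[
 [(\xi,f,j),(\xi',f',j')]
 =\bigl([\xi,\xi'],\ L_\xi f'-L_{\xi'}f,\ L_\xi j'-L_{\xi'}j\bigr),
\]
with $L$ the Lie derivative. In the \emph{incompressible} case we also require
$\dv\xi=0$. The dual fields are the momentum density, $s$ advected densities
$\rho$ (mass, entropy and so on), and the magnetic potential. At rest, $\rho$
is a constant $\rho_0$ and the other fields vanish. This family contains the
incompressible Euler equations, shallow water and barotropic gas ($s=1$), gas
with entropy ($s=2$), their magnetic versions, and the bracket on the dual of
all vector fields.

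\medskip
Let $\ell$ be the differential order of the bracket: $\ell=2$ for type V and
$\ell=1$ for type F. To remove factors of $i$ we multiply all brackets, in the
continuum and on the lattice, by $i^{-\ell}$. Denote the continuum symbols at
rest by $\sigma^0,\beta^0$. They are polynomial in the wave vectors, and are
defined for all amplitudes in $F$. For $k\ne0$ let $A^0_k\subset F$ be the
subspace cut out by the divergence constraints, and let $\g^0_k\subset A_k^0$
be the radical of $\sigma^0(k)$ on $A^0_k\times A^0_{-k}$.

For type V we have
\[
 \sigma^0=0,\qquad \g^0_k=\C,\qquad \beta^0(k,q)=\Omega(k,q).
\]
For type F we have
\begin{equation}\label{eq:sigma0}
 \sigma^0(k)(a,a')=-(k\cdot\xi)\,\rho_0(f')-(k\cdot\xi')\,\rho_0(f).
\end{equation}
We say that a model of type F \emph{has sound waves} if it is compressible and
$\rho_0\ne0$. Then, omitting the last summand if there is no magnetic field,
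\[
 \g^0_k=
 \begin{cases}
  k^\perp\oplus\Ker\rho_0\oplus k^\perp&\text{if there are sound waves},\\
  k^\perp\oplus\C^s\oplus k^\perp&\text{in the incompressible case},\\
  \C^d\oplus\C^s\oplus k^\perp&\text{otherwise}.
 \end{cases}
\]
A vector $\xi\perp p$ gives an element $\xi=(\xi,0,0)$ of $\g^0_p$, and
\begin{equation}\label{eq:shear}
 \beta^0(p,k)(\xi,a)=(\xi\cdot k)\,a-N_{\xi,p}\,a .
\end{equation}
Here $N_{\xi,p}$ kills the function component of $a$, and acts on each vector
component by $\eta\mapsto(p\cdot\eta)\xi$. Note that $N_{\xi,p}^2=0$.

In all cases $\g^0_k$ depends only on the line through $k$, and
$\beta^0(k,q)$ maps $\g^0_k\times\g^0_q$ to $\g^0_{k+q}$ when $k,q,k+q\ne0$.
The symbols are equivariant under a group of isometries acting transitively on
the unit sphere, namely $U(d/2)$ for type V and $SO(d)$ for type F.

\section{Cocycles}

The next lemma is in the spirit of the known results on central extensions of
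Lie algebras of vector fields (\cite{Fuk86,Rog95}). We need a version without
any continuity assumption.

\begin{lem}\label{lem:cocycle}
For $0<|k|\le1$ let $\kappa(k)$ be a bilinear form on
$\g^0_k\times\g^0_{-k}$. Suppose that $\kappa$ is skew in the sense of
\eqref{eq:skew}, that $\|\kappa(k)\|\le|k|^2$, and that
\begin{equation}\label{eq:kappa}
 \cyc\kappa(k+q)\bigl(\beta^0(k,q)(a,b),c\bigr)=0
\end{equation}
whenever $k,q,r$ lie in the punctured unit ball, $k+q+r=0$, and $a\in\g^0_k$,
$b\in\g^0_q$, $c\in\g^0_r$. Then $\kappa=0$.
\end{lem}

\begin{proof}
Let $k,k'$ be linearly independent vectors in the unit ball. Put $p=k'-k$ and
$k_t=k+tp$ for $0\le t\le1$. This segment stays in the punctured ball.

For type V assume also that $\Omega(k,k')\ne0$. Then $\Omega(k_t,p)\ne0$, and
\eqref{eq:kappa} gives, for small $h\neq0$,
\[
 \kappa(k_{t+h})-\kappa(k_t)=\kappa(hp)=O(h^2).
\]
So $\kappa(k_t)$ has derivative zero, and $\kappa(k)=\kappa(k')$. Replacing
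$k'$ by $\delta k'$ and letting $\delta\to0$ gives $\kappa(k)=0$.

For type F choose $\xi$ with $\xi\cdot k=\xi\cdot k'=1$, so that $\xi\perp p$.
Put $g_t=1-tN_{\xi,p}$. This is a one-parameter group, and $g_t$ maps $\g^0_k$
onto $\g^0_{k_t}$. By \eqref{eq:shear},
\[
 \beta^0(hp,k_t)(\xi,\cdot)=g_h,\qquad
 \beta^0(hp,-k_{t+h})(\xi,\cdot)=-g_{-h}.
\]
Fix $a,b\in\g^0_k=\g^0_{-k}$ and put $\phi(t)=\kappa(k_t)(g_ta,g_tb)$. Apply
\eqref{eq:kappa} to $\xi$ at $hp$, $g_ta$ at $k_t$, and $g_{t+h}b$ at
$-k_{t+h}$. Using skew-symmetry we find
\[
 \phi(t+h)-\phi(t)
 =-\kappa(-hp)\bigl(\beta^0(k_t,-k_{t+h})(g_ta,g_{t+h}b),\xi\bigr)=O(h^2).
\]
Hence $\phi$ is constant, that is,
\begin{equation}\label{eq:transport}
 \kappa(k)(a,b)=\kappa(k')(g_1a,g_1b).
\end{equation}

Now choose an orthonormal basis with $k=|k|e_1$, and take $k'=\delta e_2$ and
$\xi=e_1/|k|+e_2/\delta$. On vector components
\[
 g_1e_1=e_1+|k|\xi,\qquad g_1e_2=-\frac{\delta}{|k|}e_1,\qquad
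 g_1e_m=e_m\quad(m>2).
\]
So as $\delta\to0$ we have $g_1a=O(1/\delta)$, and $g_1a$ stays bounded if the
first component $\xi_a$ of $a$ is orthogonal to $k$. Since
$\|\kappa(k')\|\le\delta^2$, it follows from \eqref{eq:transport} that
$\kappa(k)(a,b)=0$ if $k\cdot\xi_a=0$ or $k\cdot\xi_b=0$. This finishes the
proof unless the first summand of $\g^0_k$ is $\C^d$. In that case
\[
 \kappa(k)(a,b)=c(k)\,(k\cdot\xi_a)(k\cdot\xi_b)
\]
for some function $c$. We have $k'\cdot g_1\eta=k\cdot\eta$ for every vector
$\eta$, so \eqref{eq:transport} gives $c(k)=c(k')$ for all independent $k,k'$.
Thus $c$ is constant. By skew-symmetry $c(-k)=-c(k)$, and so $c=0$.
\end{proof}

\section{Consistent Brackets}

Fix one of the models, and consider a lattice bracket with the same space $F$,
expanded at the state of rest.

\begin{defn}\label{def:consistent}
The lattice bracket is \emph{consistent} with the model if the following hold.
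\begin{enumerate}
\item $D$ consists of one scalar difference operator for each divergence
 constraint of the model. It acts on the corresponding vector component
 $\eta$, with symbol $\eta\mapsto ik\cdot\eta+O(|k|^2)$.
\item As $k,q\to0$, with $k,q\neq0$,
\begin{align}
 \sigma(k)&=\sigma^0(k)+O(|k|^2)&&\text{on }A_k\times A_{-k},\label{eq:C1}\\
 \beta(k,q)&=\beta^0(k,q)+o\bigl((|k|+|q|)^\ell\bigr)
   &&\text{on }A_k\times A_q.\label{eq:C2}
\end{align}
\end{enumerate}
\end{defn}

\begin{remark}
This is the usual consistency of a difference scheme, imposed only on the first
two terms of \eqref{eq:expand}. Indeed, on the grid $\epsilon\Z^d$ the scheme
has symbols $\epsilon^{-\ell}\sigma(\epsilon k)$ and
$\epsilon^{-\ell}\beta(\epsilon k,\epsilon q)$. If these converge to $\sigma^0$
and $\beta^0$ on admissible amplitudes, then \eqref{eq:C1} and \eqref{eq:C2}
follow from Taylor's formula.

Staggering a component multiplies the rescaled symbols by phases that tend to
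$1$, so staggered grids are included. A pointwise change of variables, such as
from momentum to velocity, can be undone at each site. Any other lattice in
$\R^d$ becomes $\Z^d$ after a linear change of coordinates.
\end{remark}

If a scalar constraint has the form $\sum_mD_m\eta_m$, then the sequences
$(D_l\delta_0)e_m-(D_m\delta_0)e_l$ are finitely supported solutions, where
$\delta_0$ is the Kronecker sequence. Their Fourier transforms span the kernel
of the symbol wherever the symbol is not zero. So for small $k\ne0$ the space
$A_k$ is the kernel of the symbol of $D$. It depends continuously on $k$, and
is within $O(|k|)$ of $A^0_k$ in the Grassmannian.

\section{Persistence of the Radical}

\begin{prop}\label{prop:radical}
Let a lattice Poisson bracket of short range be consistent with one of the
models. Then for small $k\ne0$ the space $\g_k$ has the same dimension as
$\g^0_k$, depends continuously on $k$, and is within $O(|k|)$ of $\g^0_k$.
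\end{prop}

\begin{proof}
First we split off the sound waves. If there are none, put $C_k=0$. Otherwise
let $C_k$ be spanned by $(k,0,0)$ and $(0,f_0,0)$, where $\rho_0(f_0)=1$. In
both cases $C_k=C_{-k}\subset A_k$ and $A^0_k=C_k\oplus\g^0_k$. By
\eqref{eq:sigma0}, the form $\sigma^0(k)/|k|$ is nondegenerate on $C_k$,
uniformly in $k$. Put
\[
 G_k=\{a\in A_k:\ \sigma(k)(a,C_k)=0\}.
\]
By \eqref{eq:C1}, for small $k\neq0$ we have $A_k=C_k\oplus G_k$, the space
$G_k$ is continuous in $k$, and it is within $O(|k|)$ of $\g^0_k$. In
particular the projection $\Pi\colon A_k\to G_k$ along $C_k$ is uniformly
bounded.

Let $S(k)$ be the restriction of $\sigma(k)$ to $G_k\times G_{-k}$. The form
$\sigma^0(k)$ has norm $O(|k|)$ and vanishes on $\g^0_k\times\g^0_{-k}$. So
\eqref{eq:C1} gives $\|S(k)\|=O(|k|^2)$. If $S(k)=0$, then $\g_k=G_k$. It
therefore suffices to prove that $S(k)=0$ for all small $k\ne0$.

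Suppose not. Then for large $\nu$ the number
\[
 \mu_\nu=\sup_{0<|k|\le1/\nu}\frac{\|S(k)\|}{|k|^2}
\]
is finite and positive. Choose $k_\nu$ in this ball with
$\|S(k_\nu)\|\ge\frac12\mu_\nu|k_\nu|^2$. Write $k_\nu=\lambda_\nu R_\nu k_*$,
where $\lambda_\nu=|k_\nu|$, $k_*$ is a fixed unit vector, and $R_\nu$ belongs
to the group of isometries of Section~\ref{sec:models}. For $0<|k|\le1$ and
$a\in\g^0_k$, let $a^\nu$ be the orthogonal projection of $R_\nu a$ to
$G_{\lambda_\nu R_\nu k}$. For large $\nu$ the map $a\mapsto a^\nu$ is an
isomorphism, and $|a^\nu-R_\nu a|=O(\lambda_\nu)|a|$. Define forms on
$\g^0_k\times\g^0_{-k}$ by
\[
 \kappa_\nu(k)(a,b)
 =\frac{S(\lambda_\nu R_\nu k)(a^\nu,b^\nu)}{\mu_\nu\lambda_\nu^2}.
\]
They are skew, they satisfy $\|\kappa_\nu(k)\|\le|k|^2$, and
$\liminf\|\kappa_\nu(k_*)\|\ge\frac12$.

Fix $k,q,r,a,b,c$ as in \eqref{eq:kappa}, and apply \eqref{eq:cocycle} to
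$a^\nu,b^\nu,c^\nu$ at the wave vectors $\lambda_\nu R_\nu k$,
$\lambda_\nu R_\nu q$, $\lambda_\nu R_\nu r$. The spaces $C$ and $G$ are
orthogonal for $\sigma$. So, suppressing the wave vectors, we get
\[
 \cyc S\bigl(\Pi\beta(a^\nu,b^\nu),c^\nu\bigr)=0 .
\]
By \eqref{eq:C2} and the homogeneity and equivariance of $\beta^0$,
\[
 \lambda_\nu^{-\ell}\,\Pi\beta(a^\nu,b^\nu)-\bigl(\beta^0(k,q)(a,b)\bigr)^\nu
 \longrightarrow0 .
\]
Dividing the previous identity by $\mu_\nu\lambda_\nu^{2+\ell}$, we see that
the left hand side of \eqref{eq:kappa}, formed with $\kappa_\nu$, tends to
zero.

By Tychonoff's theorem the sequence $\kappa_\nu$ has a cluster point $\kappa$
for pointwise convergence. Each instance of \eqref{eq:kappa} involves only
three wave vectors, so $\kappa$ satisfies the hypotheses of
Lemma~\ref{lem:cocycle}. But $\|\kappa(k_*)\|\ge\frac12$, a contradiction.
\end{proof}

\section{Non-existence}

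\begin{thm}\label{thm:main}
Let $d\ge2$. No lattice Poisson bracket of short range is consistent with a
model of type V or F. In particular, no finite difference approximation of one
of these brackets that is smooth and consistent at the state of rest satisfies
the Jacobi identity.
\end{thm}

\begin{proof}
We first compute in the continuum. For type V choose $p_1,p_2\in2\pi\Z^d$ with
$\Omega(p_1,p_2)\ne0$, and amplitudes $x_1=x_2=1$. For type F choose
$p_1=2\pi e_1$, $p_2=2\pi e_2$, and the vector amplitudes $x_1=e_2$, $x_2=e_1$.
In both cases $x_m\in\g^0_{\pm p_m}$. Put $p=p_1+p_2$ and
\[
 x=\beta^0(p_1,p_2)(x_1,x_2)\in\g^0_p,\qquad
 y=\beta^0(-p_1,-p_2)(x_1,x_2)\in\g^0_{-p}.
\]
For type V, the operator $\ad x\,\ad y$ acts on $\g^0_k$ by the scalar
$-\Omega(p_1,p_2)^2\,\Omega(p,k)^2$. For type F we have $x=\xi$ and $y=-\xi$,
where $\xi=2\pi(e_1-e_2)$. By \eqref{eq:shear} the operator is then
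\[
 -(\xi\cdot k-N_{\xi,p})(\xi\cdot k+N_{\xi,p})=-(\xi\cdot k)^2 .
\]
Let $\mathcal B\subset\R^d$ be a closed ball of positive radius containing
neither $0$ nor $p$. In both cases the trace $\theta(k)$ of $\ad x\,\ad y$ on
$\g^0_k$ is not constant on $\mathcal B$.

Now suppose that a consistent bracket exists, and let $n$ be a large integer.
By Proposition~\ref{prop:radical} there are elements
$x_{m,n}^\pm\in\g_{\pm p_m/n}$ converging to $x_m$ as $n\to\infty$. Put
\[
 X_n=n^\ell[x^+_{1,n},x^+_{2,n}],\qquad Y_n=n^\ell[x^-_{1,n},x^-_{2,n}].
\]
For $k\in\mathcal B$ let $\theta_n(k)$ be the trace of
$n^{2\ell}\ad X_n\,\ad Y_n$ on $\g_{k/n}$. By Proposition~\ref{prop:radical},
$\theta_n$ is continuous on $\mathcal B$. The points $p_1/n$ and $p_2/n$ have
finite order in $\R^d/2\pi\Z^d$, so by Lemma~\ref{lem:finite} $\theta_n$ takes
finitely many values. Hence $\theta_n$ is constant.

On the other hand, \eqref{eq:C2} and Proposition~\ref{prop:radical} give
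$X_n\to x$, $Y_n\to y$ and $\theta_n(k)\to\theta(k)$ for every
$k\in\mathcal B$. So $\theta$ is constant on $\mathcal B$, a contradiction.
\end{proof}

\begin{example}\label{ex:FT}
The theorem is false for $d=1$. The Faddeev--Takhtajan bracket
\[
 \{u_n,u_{n+1}\}=u_nu_{n+1}(u_n+u_{n+1}-1),\qquad
 \{u_n,u_{n+2}\}=u_nu_{n+1}u_{n+2}
\]
is Poisson, see \cite{FT86} and \cite[Section 2]{DKVW20}. Its long wave limit
is $\int u^2(4u-1)(ab'-a'b)\,dx$. Substitute $u=1/(4\cos^2\sqrt m)$, an
analytic change of variable near $m=0$. Then $(dm/du)^2u^2(4u-1)=m$, and the
limit becomes $\int m\,(ab'-a'b)\,dx$. This is the model of type F for all
vector fields on the line. At $m=0$ the symbol $\sigma(k)$ is a nonzero
multiple of $(1-\cos k)\sin k$. So $\g_k=0$ for small $k\ne0$, although
$\g^0_k=\C$. The leading term $k^3$ is the Virasoro cocycle, and
Lemma~\ref{lem:cocycle} shows that it has no analog in higher dimensions.\qed
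\end{example}

\chapter{Brackets for a Single Field}\label{ch:scalar}

\section{Introduction}

Theorem~\ref{thm:main} does not apply to schemes that are singular at rest, or
that contain artificial terms of lower order which disappear with the mesh
size. For models of type V we now exclude these too, assuming finite stencils
and analytic coefficients.

In this chapter a \emph{scalar bracket} is a translation invariant Poisson
bracket with finite stencil for one field $u$ on a lattice
$\Gamma\subset\R^d$. The field takes values in an open interval $I$, and the
functions $P_{n,m}=\{u(n),u(m)\}$ are real analytic.

\section{The Support of a Scalar Bracket}

On $\Z$ the following lemma is due to De Sole, Kac, Valeri and Wakimoto
(\cite[Section 2]{DKVW20}). We apply their argument in all directions.

\begin{lem}\label{lem:segment}
For a scalar bracket, $P_{n,m}$ depends only on the variables $u(l)$ with $l$
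on the line segment from $n$ to $m$.
\end{lem}

\begin{proof}
Suppose that $P_{n,m}$ depends on $u(l)$, with $l$ off the segment. There is a
linear function $\lambda$ on $\R^d$ with
$\lambda(l)>\max(\lambda(n),\lambda(m))$, and after a small perturbation
$\lambda$ is injective on $\Gamma$. Replace $l$ by the site with the largest
value of $\lambda$ on which $P_{n,m}$ depends. Let $\gamma$ maximize $\lambda$
among the vectors with $P_{0,\gamma}\ne0$.

Then $u(l+\gamma)$ commutes with every $u(l')$ such that
$\lambda(l')<\lambda(l)$. In particular it commutes with $u(n)$ and $u(m)$, and
by the Jacobi identity with $P_{n,m}$. But
\[
 \{P_{n,m},u(l+\gamma)\}=\frac{\partial P_{n,m}}{\partial u(l)}\,P_{l,l+\gamma}
\]
is a product of two nonzero analytic functions on a connected domain. This is a
contradiction.
\end{proof}

\section{Non-convergence near Any State}

For a smooth function $\omega\colon\R^d\to I$ and $a,b\in C_c^\infty(\R^d)$ put
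\[
 B(\omega;a,b)=\sum_{n,m\in\Gamma}a(n)\,b(m)\,P_{n,m}(\omega|_\Gamma),
\]
where any powers of the mesh size are absorbed in $P$.

\begin{thm}\label{thm:scalar}
Let $\omega_*\colon\R^d\to I$ be smooth, and let $B_0(a,b)$ be a bilinear form
independent of $\omega$. There is no sequence of scalar brackets, on any
lattices and with any finite stencils, such that
\[
 B_\nu(\omega;a,b)\longrightarrow
 \int\omega\,\Omega(\nabla a,\nabla b)+B_0(a,b)
\]
for all $a,b\in C_c^\infty$ and all $\omega$ with $\omega-\omega_*$ in some
neighborhood of $0$ in $C_c^\infty$.
\end{thm}

The term $B_0$ allows for the planetary vorticity and the topography of
quasi-geostrophic flow.

\begin{proof}
Choose linear functions $x_1,x_2$ with $\Omega(\nabla x_1,\nabla x_2)=1$, and a
nonzero $\phi\ge0$ in $C_c^\infty$. Put
\[
 (a_1,a_2,a_3)=(\phi,x_1\phi,x_2\phi),\qquad
 \omega_t=\omega_*+t_1a_1+t_2a_2+t_3a_3 .
\]
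On a small ball in $\R^3$ define the vector field
\[
 W_\nu(t)=\bigl(B_\nu(\omega_t;a_2,a_3),\ B_\nu(\omega_t;a_3,a_1),\
 B_\nu(\omega_t;a_1,a_2)\bigr).
\]
By the skew-symmetry of $P$,
\[
 \dv W_\nu=\frac12\sum_{l,n,m}\frac{\partial P_{n,m}}{\partial u(l)}\,
 \phi(l)\phi(n)\phi(m)
 \det\begin{pmatrix}1&1&1\\x_1(l)&x_1(n)&x_1(m)\\x_2(l)&x_2(n)&x_2(m)
 \end{pmatrix}.
\]
By Lemma~\ref{lem:segment} only collinear triples contribute, and for these the
determinant is zero. So $\dv W_\nu=0$.

The continuous fields $W_\nu$ converge pointwise to an affine field $W$. By
Baire's theorem they are uniformly bounded on some smaller ball. There they
converge as distributions, and hence $\dv W=0$. But
\[
 \dv W=\int\cyc a_1\,\Omega(\nabla a_2,\nabla a_3)=\int\phi^3>0,
\]
because the terms containing $\nabla\phi$ cancel in the cyclic sum.
\end{proof}

\begin{example}
For several fields the choice of the state does matter. Take canonical pairs
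$(\alpha^j,\pi_j)$, $1\le j\le d$, at each site, and form the Clebsch momentum
$m_i=\sum_j\pi_j\Delta_i\alpha^j$, where $\Delta_i$ is a difference quotient.
Where $\det(\Delta_i\alpha^j)\ne0$ we can solve for $\pi$ at each site. So
$(m,\alpha)$ carries a rational Poisson bracket with finite stencil. At smooth
states with $\nabla\alpha$ invertible it converges to the bracket of a fluid
with $d$ advected labels. The construction breaks down at constant
$\alpha$.\qed
\end{example}

\chapter{Arbitrary Meshes}\label{ch:mesh}

\section{Introduction}

Finally we drop translation invariance, and keep only the finiteness axiom of a
vertex Poisson algebra: distant variables commute. We also allow any number of
unknowns per cell. Clebsch variables then give local Hamiltonian schemes, so
some condition must express that the bracket is Eulerian. We use Lagrange's
theorem, in the form that the symplectic leaf of the rest state consists of
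irrotational flows.

Let $u_1,\dots,u_N$ be real variables, each located at a point of a metric
space and ranging over an open interval. A real analytic Poisson bracket
$P_{ij}=\{u_i,u_j\}$ has \emph{range} $r$ if $P_{ij}=0$ when $i$ and $j$ are at
distance more than $r$, and $P_{ij}$ depends only on variables within distance
$r$ of $i$.

\section{Locality of Symplectic Leaves}

The proof of the next theorem combines the reordering step of the
Poincar\'e--Birkhoff--Witt theorem with the familiar fact that orbits of
analytic vector fields are determined by derivatives at one point
(cf.\ \cite{Nag66}).

\begin{thm}\label{thm:mesh}
Consider an analytic Poisson bracket of range $r$. Let $\zeta$ be an analytic
function of the variables located in a set $E$, and let the states $u,u'$ agree
within distance $2r$ of $E$. If $\zeta$ vanishes on the symplectic leaf through
$u'$, then it vanishes on the symplectic leaf through $u$.
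\end{thm}

\begin{proof}
Put $X_i=\{u_i,\cdot\}$, so that
$[X_i,X_j]=\sum_l(\partial P_{ij}/\partial u_l)X_l$. Call $i$ \emph{near} if it
is within distance $r$ of $E$, and \emph{far} otherwise. For $i$ far we have
$X_i\zeta=0$.

Interchanging two adjacent letters of a word $w=X_{i_1}\cdots X_{i_s}$ changes
it by a combination of shorter words, with analytic coefficients on the left.
By induction on $s$, every word is such a combination of words in which the far
letters stand to the right of the near ones. If a word of this kind contains a
far letter, it kills $\zeta$. So every $w\zeta$ lies in the ideal generated by
the functions $w'\zeta$, where $w'$ is a word, possibly empty, in the near
letters.

The coefficients of a near $X_i$ depend only on variables within distance $2r$
of $E$. Hence so do the functions $w'\zeta$. They vanish at $u'$, since the
$X_i$ are tangent to the leaves. Therefore they vanish at $u$, and so $u$ lies
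in the common zero set $Z$ of all the functions $w\zeta$.

Along an integral curve of $X_i$ starting in $Z$, each $w\zeta$ is an analytic
function of time with vanishing Taylor series. So the flows of the $X_i$
preserve $Z$. The leaf through $u$ is the orbit of $u$ under these flows, and
it lies in $Z$.
\end{proof}

\section{Confinement of Vorticity}

A trajectory of any Hamiltonian, local or not, stays on one symplectic leaf.
Taking for $u'$ the state of rest we obtain the following.

\begin{cor}\label{cor:mesh}
Consider an analytic Poisson bracket of range $r$, and any Hamiltonian.
\begin{enumerate}
\item Let $\zeta$ be the discrete vorticity of a cell, an analytic function of
 the variables in a set $E$, and suppose that it vanishes on the leaf of the
 rest state. If the fluid is initially at rest within distance $2r$ of $E$,
 then $\zeta=0$ for all time.
\item Suppose that the bracket vanishes at $u=0$, as every Lie--Poisson bracket
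 does. Then the support of a solution stays within distance $2r$ of its
 initial support for all time.
\end{enumerate}
\end{cor}

\begin{proof}
The first part is Theorem~\ref{thm:mesh}. For the second, the leaf of $0$ is a
point, and we take $\zeta=u_i$ for each $i$ at distance more than $2r$ from the
initial support.
\end{proof}

So let the $u_i$ be local values or moments of the vorticity, or of a Vlasov
distribution function, and let the bracket be a local Lie--Poisson bracket on
any mesh. As its range tends to zero, a compactly supported vortex dipole, or a
bunch of charged particles, cannot leave the region where it started.

\begin{thebibliography}{DKVW20}

\bibitem[Ara66]{Ara66}
A.~Arakawa, \emph{Computational design for long-term numerical integration of
the equations of fluid motion: two-dimensional incompressible flow. Part I},
J. Comput. Phys. \textbf{1} (1966), 119--143.

\bibitem[Arn66]{Arn66}
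V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de
dimension infinie et ses applications \`a l'hydrodynamique des fluides
parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem[BDK01]{BDK01}
B.~Bakalov, A.~D'Andrea, and V.~G. Kac, \emph{Theory of finite
pseudoalgebras}, Adv. Math. \textbf{162} (2001), 1--140.

\bibitem[Ber05]{Ber05}
M.~J. Bergvelt, \emph{$H_T$-vertex algebras and the infinite Toda lattice},
arXiv preprint, May 2005.

\bibitem[BR06]{BR06}
T.~J. Bridges and S.~Reich, \emph{Numerical methods for Hamiltonian PDEs},
J. Phys. A \textbf{39} (2006), 5287--5320.

\bibitem[CV24]{CV24}
M.~Casati and D.~Valeri, \emph{Multi-component Hamiltonian difference
operators}, arXiv:2412.11772.

\bibitem[DKVW20]{DKVW20}
A.~De~Sole, V.~G. Kac, D.~Valeri, and M.~Wakimoto, \emph{Poisson
$\lambda$-brackets for differential-difference equations}, Int. Math. Res.
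Not. (2020), arXiv:1806.05536.

\bibitem[FH91]{FH91}
W.~Fulton and J.~Harris, \emph{Representation theory. A first course},
Graduate Texts in Mathematics, vol.~129, Springer, 1991.

\bibitem[FT86]{FT86}
L.~D. Faddeev and L.~A. Takhtajan, \emph{Liouville model on the lattice},
Lecture Notes in Physics, vol.~246, Springer, 1986, pp.~166--179.

\bibitem[Fuk86]{Fuk86}
D.~B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras},
Consultants Bureau, New York, 1986.

\bibitem[GK98]{GK98}
M.~I. Golenishcheva-Kutuzova and V.~G. Kac, \emph{$\Gamma$-conformal
algebras}, J. Math. Phys. \textbf{39} (1998), 2290--2305.

\bibitem[KSS08]{KSS08}
M.~Kato, M.~Sakamoto, and H.~So, \emph{Taming the Leibniz rule on the
lattice}, J. High Energy Phys. (2008), no.~05, 057, arXiv:0803.3121.

\bibitem[Kup85]{Kup85}
B.~A. Kupershmidt, \emph{Discrete Lax equations and differential-difference
calculus}, Ast\'erisque \textbf{123} (1985).

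\bibitem[McL03]{McL03}
R.~I. McLachlan, \emph{Spatial discretization of partial differential equations
with integrals}, IMA J. Numer. Anal. \textbf{23} (2003), 645--664.

\bibitem[MG80]{MG80}
P.~J. Morrison and J.~M. Greene, \emph{Noncanonical Hamiltonian density
formulation of hydrodynamics and ideal magnetohydrodynamics}, Phys. Rev. Lett.
\textbf{45} (1980), 790--794.

\bibitem[Mor17]{Mor17}
P.~J. Morrison, \emph{Structure and structure-preserving algorithms for plasma
physics}, Phys. Plasmas \textbf{24} (2017), 055502.

\bibitem[MOT19]{MOT19}
R.~I. McLachlan, C.~Offen, and B.~K. Tapley, \emph{Symplectic integration of
PDEs using Clebsch variables}, J. Comput. Dyn. \textbf{6} (2019), 111--130.

\bibitem[MRW84]{MRW84}
J.~E. Marsden, T.~Ratiu, and A.~Weinstein, \emph{Semidirect products and
reduction in mechanics}, Trans. Amer. Math. Soc. \textbf{281} (1984), 147--177.

\bibitem[Nag66]{Nag66}
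T.~Nagano, \emph{Linear differential systems with singularities and an
application to transitive Lie algebras}, J. Math. Soc. Japan \textbf{18}
(1966), 398--404.

\bibitem[PMT11]{PMT11}
D.~Pavlov, P.~Mullen, Y.~Tong, E.~Kanso, J.~E. Marsden, and M.~Desbrun,
\emph{Structure-preserving discretization of incompressible fluids}, Phys. D
\textbf{240} (2011), 443--458, arXiv:0912.3989.

\bibitem[Rog95]{Rog95}
C.~Roger, \emph{Extensions centrales d'alg\`ebres et de groupes de Lie de
dimension infinie, alg\`ebre de Virasoro et g\'en\'eralisations}, Rep. Math.
Phys. \textbf{35} (1995), 225--266.

\bibitem[Sal04]{Sal04}
R.~Salmon, \emph{Poisson-bracket approach to the construction of energy- and
potential-enstrophy-conserving algorithms for the shallow-water equations},
J. Atmos. Sci. \textbf{61} (2004), 2016--2036.

\bibitem[Wei83]{Wei83}
A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential
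Geom. \textbf{18} (1983), 523--557.

\bibitem[YC25]{YC25}
P.~Yang and M.~Casati, \emph{Multidimensional multiplicative Poisson vertex
algebras}, arXiv:2512.06704.

\bibitem[Zei91]{Zei91}
V.~Zeitlin, \emph{Finite-mode analogs of 2D ideal hydrodynamics: coadjoint
orbits and local canonical structure}, Phys. D \textbf{49} (1991), 353--362.

\end{thebibliography}
\end{document}
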